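\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\operatorname{I}}
\newcommand{\D}{\mathcal D}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of scattering under damped trapping]{A short proof of scattering for defocusing cubic NLS under locally damped trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the defocusing cubic Schr\"odinger equation in $\R^3$ with a compactly supported, possibly trapping, perturbation of the Laplacian, and a damping which is positive on the support of the perturbation. Lafontaine and Shakarov proved that its $H^{1+\epsilon}$ solutions are forward global, bounded in $H^1$, and scatter in $H^\sigma$ for all $0\le\sigma<1$. We give a short proof of their theorem. A single contraction argument yields both the local theory and the continuation of solutions bounded in $H^1$. The $H^1$ bound comes from a monotone functional. Scattering follows from a $TT^*$ estimate for a Gaussian kernel, with no spatial cut-off, no local smoothing and no endpoint Strichartz estimate. Apart from textbook facts, we quote only the semiclassical dispersive estimate for the linear undamped flow.
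\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of the damped equation
\begin{equation}\label{eq:NLS}
\begin{cases}
i\partial_t u+\Delta_G u+iau=|u|^2u,\\
u(0)=u_0\in H^s(\R^3),
\end{cases}
\qquad \Delta_G u:=\dv(G\nabla u).
\end{equation}
The matrix $G(x)$ is smooth, real and symmetric, and we assume throughout that
\[
G\ge c\I \text{ for some } c>0,\qquad G-\I\in C_c^\infty(\R^3,\R^{3\times3}),\qquad 0\le a\in C_c^\infty(\R^3).
\]
The mass and the energy are
\[
M[u]:=\int|u|^2\,dx,\qquad E[u]:=\frac12\int G\nabla u\cdot\nabla\bar u\,dx+\frac14\int|u|^4\,dx .
\]

For $G=\I$ and $a=0$, scattering in $H^1$ goes back to Ginibre and Velo \cite{GV}, and the interaction Morawetz estimate of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} later gave a shorter route to it. A general $G$ may have stable trapped rays. The Morawetz computations then produce terms with no sign, and the available Strichartz estimates, due to Burq, G\'erard and Tzvetkov \cite{BGT}, are local in time and lose derivatives. Lafontaine and Shakarov \cite{LS25} discovered that scattering nevertheless holds if the damping satisfies the control condition
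\begin{equation}\label{eq:control}
\supp(G-\I)\subset\{a>0\}.
\end{equation}
Their proof overcomes three obstacles.
\begin{enumerate}
\item \emph{The local theory lies above the energy space.} To continue a solution bounded in $H^1$, they adapt the analysis of the frequency-localized nonlinear equation in \cite[\S3.3]{BGT}. They complete it by a stability estimate of Yudovich type and a limiting argument.
\item \emph{The energy is not monotone.} They bound it through a quadratic inequality for the time integral of the local mass.
\item \emph{No suitable global estimate is available for the perturbed linear flow.} They split $u$ with a spatial cut-off and show that the inner part tends to zero. The outer part is treated with Kato smoothing and the endpoint Strichartz estimate.
\end{enumerate}
Fanelli, Mizutani, Song, Wang and Zheng \cite{FMSWZ} have since extended the result to magnetic operators. They too rely on the argument of \cite{BGT} for (1), and on a cut-off, local smoothing and Strichartz estimates for (3).

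Our purpose is to give a simpler proof of the main result of \cite{LS25}, which reads as follows.

\begin{thm}[{\cite[Theorem 1.1]{LS25}}]\label{thm:main}
Let $s>1$. Equation \eqref{eq:NLS} is locally well-posed in $H^s(\R^3)$. If \eqref{eq:control} holds, then for every $u_0\in H^s(\R^3)$ the solution exists for all $t\ge0$ and satisfies
\begin{equation}\label{eq:H1}
\sup_{t\ge0}\|u(t)\|_{H^1}^2\le C(G,a)\big(\|u_0\|_{H^1}^2+\|u_0\|_{L^4}^4\big).
\end{equation}
Moreover, there is $u_+\in H^1(\R^3)$ such that
\[
\lim_{t\to+\infty}\|u(t)-e^{it\Delta}u_+\|_{H^\sigma}=0\qquad\text{for all }0\le\sigma<1.
\]
\end{thm}

By Sobolev embedding, \eqref{eq:H1} gives $\|u\|_{L^\infty(\R_+,H^1)}\le C\|u_0\|_{H^1}$ with $C\lesssim1+\|u_0\|_{H^1}$. The bound is written in this last form in \cite[Theorem 1.1]{LS25}, with an unspecified $C$, while the estimate proved in \cite[Proposition 3.1]{LS25} is \eqref{eq:H1}. The dependence of $C$ on the size of the data cannot be removed, see Remark \ref{rk:const}.

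Let us describe how we deal with (1)--(3), and where the ideas come from.

In \S\ref{s:prelim} we run the contraction argument in the norm $\max(\|\cdot\|_{H^1},2^{-n}\|\cdot\|_{H^s})$. It shows that, as long as the $H^1$ norm is bounded, the $H^s$ norm needs a time $\gtrsim 1/n$ to pass from the level $2^n$ to the level $2^{n+1}$. The harmonic series diverges, so (1) requires no further argument. Iterations of this kind, which are related to the logarithmic estimate of Brezis and Gallou\"et \cite{BG}, were used by Planchon \cite{Pl} on bounded domains and by Herr and Kwak \cite{HK} on $\mathbb T^2$. The latter also work with a weighted pair of norms.

In \S\ref{s:energy} we show that a linear combination of the energy, the mass and a Morawetz action \cite{LiSt} is coercive and non-increasing. The weight $\langle x\rangle$ and the treatment of $G-\I$ as an error come from \cite{LS25}. The idea of subtracting the Morawetz action from the energy appears in a later work of the same authors \cite{LS26} on nonlinear damping with $G=\I$. Here the inequality $|\nabla a|^2\lesssim a$ of Glaeser \cite{Gl} settles (2) in a few lines. In \S\ref{s:bil} we prove, as in \cite{LS25}, the analogue of the $L^4L^4$ bound of \cite{CKSTT}. It is obtained by inserting another weight in the Morawetz inequality of \S\ref{s:energy}.

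In \S\ref{s:end} we bypass (3). Because $e^{-it\Delta}u(t)$ is bounded in $H^1$, it suffices to prove that it converges after convolution with a Gaussian. Derivatives then cost nothing, and even the second-order term $(\Delta-\Delta_G)u$ can be regarded as a source for the free equation. All the sources are in $L^2_tL^1_x$, or are derivatives of such functions, and the elementary lemma behind the local theory finishes the proof.

Like those of \cite{LS25,FMSWZ}, our argument does not decide whether scattering holds in $H^1$.

\subsection*{Notations}
Function spaces and integrals are over $\R^3$ unless otherwise indicated, and $\langle x\rangle:=(1+|x|^2)^{1/2}$. The Hessian of $\phi$ is $\nabla^2\phi$. Constants, including those implied by $\lesssim$ and $O(\cdot)$, may depend on $G$ and $a$, and in \S\ref{s:prelim} also on $s$.

\section{Preliminaries}\label{s:prelim}

In this section $s>1$ is fixed and \eqref{eq:control} is not assumed.

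\subsection{An $L^2L^\infty$ estimate for the linear flow}

We begin with the simplest case of the classical $TT^*$ argument, that of an integrable kernel.

\begin{lem}\label{lem:TT}
Let $A$ be self-adjoint on $L^2$, $m$ a bounded real Borel function and $I$ a bounded interval. Assume that
\[
\|e^{-itA}m(A)^2f\|_{L^\infty}\le k(t)\|f\|_{L^1}\qquad\text{for } |t|\le|I|,\ f\in L^1\cap L^2,
\]
and let $\kappa:=\int_{|t|\le |I|}k(t)\,dt$. Then, for $F\in L^2(I,L^1\cap L^2)$ and $f\in L^2$,
\[
\Big\|\int_Ie^{itA}m(A)F(t)\,dt\Big\|_{L^2}^2\le\kappa\|F\|_{L^2(I,L^1)}^2,
\qquad
\|e^{-itA}m(A)f\|_{L^2(I,L^\infty)}^2\le\kappa\|f\|_{L^2}^2 .
\]
\end{lem}

\begin{proof}
The first left-hand side equals
\[
\iint_{I^2}\big\langle e^{-i(t'-t)A}m(A)^2F(t),F(t')\big\rangle\,dt\,dt'
\le\iint_{I^2}k(t'-t)\|F(t)\|_{L^1}\|F(t')\|_{L^1}\,dt\,dt',
\]
and Young's inequality applies. The second estimate is dual to the first.
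\end{proof}

We will use the following linear estimate of \cite[Lemma 2.5 and Appendix A.1]{BGT}. For its formulation on $\R^d$ with a spectral cut-off, see also \cite[(2.1) and \S2.2]{Di}. \emph{Let $g$ be a smooth Riemannian metric on $\R^3$, Euclidean outside a compact set, with Laplace--Beltrami operator $\Delta_g$. For any $\varphi\in C_c^\infty((0,\infty))$ there are $\alpha,C>0$ such that}
\begin{equation}\label{eq:disp}
\|e^{it\Delta_g}\varphi(-h^2\Delta_g)\|_{L^1\to L^\infty}\le C(h^2+|t|)^{-3/2},\qquad 0<h\le1,\quad |t|\le\alpha h .
\end{equation}

To apply it, take $g:=G^{-1}$ and $w:=(\det G)^{-1/4}$. The Riemannian volume is $w^2dx$, and $\Delta_g=w^{-2}\dv(w^2G\nabla\,\cdot\,)$. Therefore
\[
P:=-w\Delta_gw^{-1}=-\Delta_G+W,\qquad W:=w^{-1}\Delta_Gw\in C_c^\infty,
\]
is self-adjoint and non-negative on $L^2(dx)$. As $w$ and $w^{-1}$ are bounded, \eqref{eq:disp} holds with $P$ in place of $-\Delta_g$. By elliptic regularity and interpolation, $\|(1+P)^{\sigma/2}f\|_{L^2}$ is an equivalent norm on $H^\sigma$ for each $\sigma\ge0$. We use this norm until the end of the section, so that $e^{-itP}$ is an isometry of $H^\sigma$. For integers $n\ge1$, set
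\[
\|f\|_{(n)}:=\max\big(\|f\|_{H^1},\,2^{-n}\|f\|_{H^s}\big).
\]

\begin{lem}\label{lem:lin}
There is $C_1>0$ such that, for all $n\ge1$, $0<\tau\le1$ and $f\in H^s$,
\[
\|e^{-itP}f\|_{L^2([0,\tau/n],L^\infty)}\le C_1\tau^{1/8}\|f\|_{(n)} .
\]
\end{lem}

\begin{proof}
Let $T:=\tau/n$, $f_{-1}:=\mathbf 1_{[0,1)}(P)f$, and $f_j:=\mathbf 1_{[4^j,4^{j+1})}(P)f$ for $j\ge0$. Since $H^2\subset L^\infty$, we have $\|e^{-itP}f_{-1}\|_{L^\infty}\lesssim\|f\|_{L^2}$.

Fix a real $\varphi\in C_c^\infty((0,\infty))$ equal to $1$ on $[1,4]$, and let $\alpha$ be given by \eqref{eq:disp} for $\varphi^2$. For $j\ge0$ and $h:=2^{-j}$, we have $f_j=\varphi(h^2P)f_j$. Divide $[0,T]$ into at most $1+T/(\alpha h)$ intervals of length at most $\alpha h$. On each of them Lemma \ref{lem:TT} applies to $A=P$ and $m(A)=\varphi(h^2P)$, with
\[
\kappa\lesssim\int_0^T(h^2+t)^{-3/2}dt\lesssim\min\big(h^{-1},\,T^{1/4}h^{-3/2}\big).
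\]
For the last bound we used $(h^2+t)^{-3/2}\le h^{-3/2}t^{-3/4}$. Adding up the intervals,
\begin{equation}\label{eq:block}
\|e^{-itP}f_j\|_{L^2([0,T],L^\infty)}^2\lesssim\big(T^{1/4}h^{-3/2}+Th^{-2}\big)\|f_j\|_{L^2}^2\le\big(T^{1/4}2^{-j/2}+T\big)\|f_j\|_{H^1}^2 .
\end{equation}
Consequently
\[
\|e^{-itP}f\|_{L^2([0,T],L^\infty)}\lesssim T^{1/8}\|f\|_{H^1}+T^{1/2}\sum_{j\ge0}\|f_j\|_{H^1}.
\]
For $j\le n/(s-1)$ we use the Cauchy--Schwarz inequality and orthogonality. For larger $j$ we use $\|f_j\|_{H^1}\le2^{-j(s-1)}\|f\|_{H^s}$. This gives
\[
\sum_{j\ge0}\|f_j\|_{H^1}\lesssim n^{1/2}\|f\|_{H^1}+2^{-n}\|f\|_{H^s}\lesssim n^{1/2}\|f\|_{(n)},
\]
and the lemma follows since $T\le nT=\tau\le1$.
\end{proof}

\subsection{Local theory and continuation}

By an $H^s$ solution on $[0,T]$ we mean a solution of \eqref{eq:NLS} in $X_T:=C([0,T],H^s)\cap L^2([0,T],L^\infty)$. Equivalently, it is a fixed point in $X_T$ of
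\[
\Phi(u)(t):=e^{-itP}u_0-i\int_0^te^{-i(t-t')P}\mathcal N(u(t'))\,dt',\qquad \mathcal N(u):=|u|^2u-(W+ia)u .
\]

\begin{prop}\label{prop:lwp}
Every $u_0\in H^s$ gives rise to a unique maximal $H^s$ solution $u$. Its lifespan $T_{\max}$ is bounded below on bounded subsets of $H^s$. Furthermore:
\begin{enumerate}
\item If $T<T_{\max}$, the map $u_0\mapsto u\in X_T$ is defined and Lipschitz near $u_0$ in $H^s$.
\item If $\sup_{0\le t<T_{\max}}\|u(t)\|_{H^1}<\infty$, then $T_{\max}=\infty$.
\item If $u_0\in H^r$ with $r>s$, then $u\in C([0,T_{\max}),H^r)$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1 -- contraction.} We claim that for each $R>0$ there is $\tau\in(0,1]$, \emph{independent of $n$}, such that
\begin{equation}\label{eq:step}
\|u_0\|_{(n)}\le R\quad\Longrightarrow\quad\text{a solution exists on }[0,\tau/n]\text{ and satisfies }\|u(t)\|_{(n)}\le2R .
\end{equation}
Let $T:=\tau/n$ and $\eta:=C_1\tau^{1/8}$, and give $X_T$ the norm
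\[
\|u\|_X:=\max\Big(\sup_{[0,T]}\|u(t)\|_{(n)},\ \eta^{-1}\|u\|_{L^2([0,T],L^\infty)}\Big).
\]
By Lemma \ref{lem:lin} and Minkowski's inequality,
\[
\|e^{-itP}u_0\|_X\le\|u_0\|_{(n)},\qquad\Big\|\int_0^te^{-i(t-t')P}F(t')\,dt'\Big\|_X\le\int_0^T\|F(t')\|_{(n)}\,dt' .
\]
The standard product estimate $\|f_1f_2\|_{H^\sigma}\lesssim\|f_1\|_{L^\infty}\|f_2\|_{H^\sigma}+\|f_2\|_{L^\infty}\|f_1\|_{H^\sigma}$ (see \cite[Lemma A.8]{Tao}) holds for $\sigma=1$ and $\sigma=s$. It therefore holds for $\|\cdot\|_{(n)}$, uniformly in $n$. Applying it twice, then Cauchy--Schwarz in time, we get
\[
\int_0^T\|u_1u_2u_3\|_{(n)}\,dt\lesssim\eta^2\|u_1\|_X\|u_2\|_X\|u_3\|_X .
\]
Also, multiplication by $W+ia$ is bounded on $H^1$ and on $H^s$. Hence, if $\|u\|_X,\|v\|_X\le2R$,
\[
\|\Phi(u)-\Phi(v)\|_X\le C_2(\tau+\eta^2R^2)\|u-v\|_X,
\]
with $C_2$ independent of $n$, $\tau$ and $R$. Choose $\tau$ so that $C_2(\tau+\eta^2R^2)\le\frac12$. Since $\|\Phi(0)\|_X\le R$, the map $\Phi$ is a contraction of the closed ball of radius $2R$, which proves \eqref{eq:step}. The fixed points associated with two such data satisfy $\|u-v\|_X\le2\|u_0-v_0\|_{(n)}$.

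Any two $H^s$ solutions with the same data obey
\[
\|u(t)-v(t)\|_{L^2}\lesssim\int_0^t\big(1+\|u\|_{L^\infty}^2+\|v\|_{L^\infty}^2\big)\|u-v\|_{L^2}\,dt',
\]
so they coincide by Gronwall's lemma. Taking $n=1$ in \eqref{eq:step}, we obtain the maximal solution and the lower bound on $T_{\max}$. Point (1) follows from finitely many applications of the local Lipschitz bound, with $n=1$ and $R=1+\sup_{[0,T]}\|u(t)\|_{(1)}$.

\textbf{Step 2 -- iteration.} Suppose that $\|u(t)\|_{H^1}\le R$ on $[0,T_{\max})$, and let $\tau$ be as in \eqref{eq:step}. Choose $n_0$ with $\|u_0\|_{(n_0)}\le R$, and set $t_{n_0}:=0$, $t_{n+1}:=t_n+\tau/n$. If $t_n<T_{\max}$ and $\|u(t_n)\|_{(n)}\le R$, then \eqref{eq:step} gives $t_{n+1}<T_{\max}$ and $\|u(t_{n+1})\|_{H^s}\le2^{n+1}R$. Together with the $H^1$ bound, this says that $\|u(t_{n+1})\|_{(n+1)}\le R$. By induction,
\[
T_{\max}\ge\sum_{n\ge n_0}\frac\tau n=\infty,
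\]
which is (2). Finally, if $u_0\in H^r$, the maximal $H^r$ solution coincides with $u$ as long as it exists. If it stopped before $T_{\max}$, it would be bounded in $H^1$, contrary to (2) at regularity $r$. This proves (3).
\end{proof}

\begin{remark}
The solutions of \cite{LS25} are constructed in $C([0,T],H^s)\cap L^p([0,T],L^\infty)$ for some $p>2$, and ours belong to this class. Indeed, \eqref{eq:block}, the bound $\|e^{-itP}f_j\|_{L^\infty}\lesssim4^j\|f_j\|_{L^2}$ and H\"older's inequality give $\|e^{-itP}f\|_{L^p([0,1],L^\infty)}\lesssim\|f\|_{H^s}$ whenever $p>2$ and $2-2/p<s$. It remains to use Duhamel's formula and $\mathcal N(u)\in L^1([0,T],H^s)$.
\end{remark}

\section{Energy bound and local energy decay}\label{s:energy}

From now on we assume \eqref{eq:control}. For a solution $u$, we write
\[
\D(t):=\int a\big(|\nabla u|^2+|u|^2\big)dx,\qquad L(t):=\int\langle x\rangle^{-7}\big(|\nabla u|^2+|u|^2\big)dx,
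\]
and $\mathcal E_0:=E[u_0]+M[u_0]$. Note that $\D\lesssim L$. This section is devoted to the following statement.

\begin{prop}\label{prop:energy}
For $u_0\in H^s$, $s>1$, we have $T_{\max}=\infty$ and
\[
\sup_{t\ge0}\|u(t)\|_{H^1}^2+\int_0^\infty L(t)\,dt\lesssim\mathcal E_0 .
\]
\end{prop}

We will need two pointwise bounds on the coefficients:
\begin{equation}\label{eq:coef}
|G-\I|+|\nabla G|\lesssim a,\qquad\qquad|\nabla a|^2\lesssim\langle x\rangle^{-7}a .
\end{equation}
The first holds because $a$ is bounded below by a positive constant on the compact set $\supp(G-\I)$. For the second, take $\Lambda>\|\nabla^2a\|_{L^\infty}$. Taylor's formula gives
\[
0\le a\big(x-\Lambda^{-1}\nabla a(x)\big)\le a(x)-(2\Lambda)^{-1}|\nabla a(x)|^2,
\]
and the weight can be inserted since $a$ has compact support.

In \S\ref{ss:laws} and \S\ref{ss:mor} the solution is \emph{smooth}, by which we mean that $u_0\in\bigcap_rH^r$. By Proposition \ref{prop:lwp}(3) and the equation, $u\in C^1([0,T_{\max}),H^r)$ for all $r$, which justifies the integrations by parts. We set
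\[
\rho:=|u|^2,\qquad J:=\Im(\bar u\nabla u),\qquad z:=-\Delta_Gu+|u|^2u,
\]
so that $\partial_tu=-iz-au$.

\subsection{Evolution of the mass and the energy}\label{ss:laws}

\begin{lem}
Smooth solutions satisfy
\begin{gather}
\partial_t\rho=-2\dv(GJ)-2a\rho,\qquad\frac d{dt}M[u]=-2\int a\rho,\label{eq:mass}\\
\frac d{dt}E[u]=-\int a\big(G\nabla u\cdot\nabla\bar u+|u|^4\big)-\Re\int\bar u\,G\nabla u\cdot\nabla a.\label{eq:energy}
\end{gather}
\end{lem}

\begin{proof}
We have $\partial_t\rho=2\Im(\bar uz)-2a\rho$, and $\Im(\bar uz)=-\dv(GJ)$ since $G$ is real and symmetric. Next, $\frac d{dt}E[u]=\Re\int z\,\partial_t\bar u=-\Re\int z\,a\bar u$, and one integration by parts gives \eqref{eq:energy}.
\end{proof}

\subsection{A Morawetz inequality for convex weights}\label{ss:mor}

\begin{lem}\label{lem:mor}
Let $\phi:\R^3\to\R$ be smooth and convex, with bounded derivatives of orders $1$ to $4$. Let $[\phi]:=\|\nabla\phi\|_{L^\infty}+\|\nabla^2\phi\|_{L^\infty}+\|\nabla\Delta\phi\|_{L^\infty}$. Then a smooth solution satisfies, at each time,
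\[
\int\nabla\phi\cdot\partial_tJ\ \ge\ 2\int\nabla^2\phi\,\nabla u\cdot\nabla\bar u-\frac12\int\rho\,\Delta^2\phi-C[\phi]\,\D,
\]
where $C$ depends only on $G$ and $a$.
\end{lem}

\begin{proof}
Let $\Gamma:=2\nabla\phi\cdot\nabla+\Delta\phi$. Integrating by parts the term containing $\nabla\partial_tu$, we find
\[
\int\nabla\phi\cdot\partial_tJ=-\Im\int\partial_tu\,\Gamma\bar u=\Re\int z\,\Gamma\bar u-2\int a\nabla\phi\cdot J .
\]
The last term is $O([\phi]\D)$. The cubic part of $z$ contributes
\[
\int\rho\nabla\phi\cdot\nabla\rho+\rho^2\Delta\phi=\frac12\int\rho^2\Delta\phi\ge0 .
\]
The linear part of $z$ contributes $\Re\int G\nabla u\cdot\nabla\Gamma\bar u$. We expand it and use
\[
2\Re(G\nabla u\cdot\partial_k\nabla\bar u)=\partial_k(G\nabla u\cdot\nabla\bar u)-(\partial_kG)\nabla u\cdot\nabla\bar u .
\]
After an integration by parts, the two terms in $\Delta\phi\,G\nabla u\cdot\nabla\bar u$ cancel, and there remains
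\[
\Re\int G\nabla u\cdot\big(2\nabla^2\phi\,\nabla\bar u+\bar u\nabla\Delta\phi\big)-\sum_{k=1}^3\int\partial_k\phi\,(\partial_kG)\nabla u\cdot\nabla\bar u .
\]
By \eqref{eq:coef}, replacing $G$ by $\I$ in this expression changes it by $O([\phi]\D)$. We conclude with $\Re\int\bar u\nabla u\cdot\nabla\Delta\phi=-\frac12\int\rho\,\Delta^2\phi$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:energy}}

Assume first that $u$ is smooth, and let $V(t):=\int\nabla\langle x\rangle\cdot J$. Since $\nabla^2\langle x\rangle\ge\langle x\rangle^{-3}\I$ and $\Delta^2\langle x\rangle=-15\langle x\rangle^{-7}$, Lemma \ref{lem:mor} gives, for some $C_3>0$,
\[
V'\ge2L-C_3\D .
\]
Let $K:=C_3/c$. By \eqref{eq:coef} and Young's inequality, there is $C_4>0$ such that
\[
K|\bar u\,G\nabla u\cdot\nabla a|\le\langle x\rangle^{-7}|\nabla u|^2+C_4\,a\rho .
\]
Hence, by \eqref{eq:energy} and $G\ge c\I$,
\[
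K\frac d{dt}E[u]\le-C_3\int a|\nabla u|^2+L+C_4\int a\rho .
\]
In view of \eqref{eq:mass}, the functional $\mathcal F:=KE[u]+K'M[u]-V$ therefore satisfies
\[
\mathcal F'\le-L+(C_3+C_4-2K')\int a\rho .
\]
As $|V|\le\|u\|_{L^2}\|\nabla u\|_{L^2}$, we can fix $K'\ge\frac12(C_3+C_4)$, depending only on $G$ and $a$, so large that $|V|\le\frac12(KE[u]+K'M[u])$. Then $\mathcal F$ is comparable to $E[u]+M[u]$, and $\mathcal F'\le-L$. Thus
\begin{equation}\label{eq:apriori}
\|u(T)\|_{H^1}^2+\int_0^TL(t)\,dt\lesssim\mathcal E_0,\qquad 0\le T<T_{\max}.
\end{equation}
For general $u_0\in H^s$ and $T<T_{\max}$, Proposition \ref{prop:lwp}(1) shows that $u$ is a limit of smooth solutions in $C([0,T],H^s)$, so \eqref{eq:apriori} still holds. Proposition \ref{prop:lwp}(2) then gives $T_{\max}=\infty$. \qed

\section{The bilinear estimate}\label{s:bil}

\begin{prop}\label{prop:L4}
For $u_0\in H^s$, $s>1$, we have $\displaystyle\int_0^\infty\|u(t)\|_{L^4}^4\,dt\lesssim\mathcal E_0^2$.
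\end{prop}

\begin{proof}
By the same approximation on bounded time intervals, we may assume that $u$ is smooth. We apply Lemma \ref{lem:mor}, at each time, to the convex weight
\[
\phi(t,x):=\int\big(|x-y|-|y|\big)\rho(t,y)\,dy .
\]
Let $Q(x):=\nabla^2|x|$. This matrix is symmetric, even in $x$, and $0\le Q\le|x|^{-1}\I$. We have
\[
\nabla\phi=\frac x{|x|}*\rho,\qquad\nabla^2\phi=Q*\rho,\qquad\nabla\Delta\phi=-\frac{2x}{|x|^3}*\rho,\qquad\Delta^2\phi=-8\pi\rho .
\]
All derivatives of $\rho$ are integrable, so $\nabla\phi$ is bounded together with all its derivatives. Hardy's inequality $\||x-\cdot|^{-1}u\|_{L^2}\le2\|\nabla u\|_{L^2}$ and Cauchy--Schwarz give
\begin{equation}\label{eq:hardy}
[\phi]+\big\||Q|*|J|\big\|_{L^\infty}+\|J\|_{L^1}\lesssim\|u\|_{H^1}^2\lesssim\mathcal E_0 .
\end{equation}
In particular $B(t):=\int\nabla\phi\cdot J$ satisfies $|B|\lesssim\mathcal E_0^2$, and by Lemma \ref{lem:mor}
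\begin{equation}\label{eq:B}
B'\ge4\pi\int\rho^2+2\int(Q*\rho)\nabla u\cdot\nabla\bar u+\int\partial_t\nabla\phi\cdot J-C\mathcal E_0\D .
\end{equation}
By \eqref{eq:mass},
\[
\partial_t\nabla\phi=-2Q*J-2Q*\big((G-\I)J\big)-2\frac x{|x|}*(a\rho).
\]
Since $\|(G-\I)J\|_{L^1}+\|a\rho\|_{L^1}\lesssim\D$, Fubini's theorem and \eqref{eq:hardy} yield
\[
\int\partial_t\nabla\phi\cdot J=-2\int(Q*J)\cdot J+O(\mathcal E_0\D).
\]
Now, with $S:=Q(x-y)^{1/2}$,
\begin{align*}
Q(x-y)J(y)\cdot J(x)&\le|u(y)|\,|S\nabla u(y)|\,|u(x)|\,|S\nabla u(x)|\\
&\le\tfrac12\rho(y)|S\nabla u(x)|^2+\tfrac12\rho(x)|S\nabla u(y)|^2 .
\end{align*}
Integrating in $x$ and $y$, we get $\int(Q*J)\cdot J\le\int(Q*\rho)\nabla u\cdot\nabla\bar u$. So \eqref{eq:B} implies
\[
B'\ge4\pi\|u\|_{L^4}^4-C\mathcal E_0\D .
\]
We integrate in time and use $\int_0^\infty\D\,dt\lesssim\mathcal E_0$, from Proposition \ref{prop:energy}.
\end{proof}

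\begin{remark}\label{rk:const}
The quartic term in \eqref{eq:H1} is needed. Take $G=\I$ and $a=0$, so that \eqref{eq:control} holds and the energy is conserved. By Proposition \ref{prop:L4}, $\|u(t_k)\|_{L^4}\to0$ along some sequence of times. Hence $\sup_t\|\nabla u(t)\|_{L^2}^2\ge2E[u_0]\ge\frac12\|u_0\|_{L^4}^4$. Replacing $u_0\ne0$ by $\lambda u_0$ with $\lambda\to\infty$, we see that $\|u\|_{L^\infty(\R_+,H^1)}/\|u_0\|_{H^1}$ is unbounded.
\end{remark}

\section{End of the proof}\label{s:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Local well-posedness is Proposition \ref{prop:lwp}. Global existence and \eqref{eq:H1} follow from Proposition \ref{prop:energy}. To prove scattering, write \eqref{eq:NLS} as
\[
i\partial_tu+\Delta u=F_0+\sum_{k=1}^3\partial_kF_k,\qquad F_0:=|u|^2u-iau,\quad(F_1,F_2,F_3):=(\I-G)\nabla u .
\]
Each $F_k$ is continuous in time with values in $L^1\cap L^2$, because $u\in C(\R_+,H^1)$. By Cauchy--Schwarz and \eqref{eq:coef},
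\[
\theta(t):=\sum_{k=0}^3\|F_k(t)\|_{L^1}^2\lesssim\|u(t)\|_{L^2}^2\|u(t)\|_{L^4}^4+\D(t).
\]
Thus $\theta\in L^1(\R_+)$ by Propositions \ref{prop:energy} and \ref{prop:L4}.

Let $v(t):=e^{-it\Delta}u(t)$. For $0\le t_1<t_2$, we apply the heat operator $e^{2\Delta}$ to Duhamel's formula, which holds in $H^{-1}$, and obtain
\[
ie^{2\Delta}\big(v(t_2)-v(t_1)\big)=e^\Delta Y_0+\sum_{k=1}^3\partial_ke^\Delta Y_k,\qquad Y_k:=\int_{t_1}^{t_2}e^{-it\Delta}e^\Delta F_k(t)\,dt .
\]
The operators $e^\Delta$ and $\partial_ke^\Delta$ are bounded on $L^2$. The Gaussian kernel of $e^{(2+it)\Delta}$ is bounded by $|4\pi(2+it)|^{-3/2}$, which is integrable over $t\in\R$. So Lemma \ref{lem:TT} applies to $A=-\Delta$ and $m(A)=e^\Delta$, with $\kappa$ bounded independently of the interval, and
\begin{equation}\label{eq:low}
\big\|e^{2\Delta}\big(v(t_2)-v(t_1)\big)\big\|_{L^2}^2\lesssim\int_{t_1}^{t_2}\theta(t)\,dt\longrightarrow0\qquad\text{as }t_1,t_2\to+\infty .
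\end{equation}

Let $0\le\sigma<1$ and $N\ge1$. Separating the frequencies $\langle\xi\rangle\le N$ and $\langle\xi\rangle>N$ gives, for $f\in H^1$,
\[
\|f\|_{H^\sigma}\le Ne^{2N^2}\|e^{2\Delta}f\|_{L^2}+N^{\sigma-1}\|f\|_{H^1}.
\]
With \eqref{eq:low} and Proposition \ref{prop:energy}, this shows that
\[
\limsup_{t_1,t_2\to+\infty}\|v(t_2)-v(t_1)\|_{H^\sigma}\lesssim N^{\sigma-1}\mathcal E_0^{1/2}.
\]
Letting $N\to\infty$, we find that $v(t)$ converges in $H^\sigma$. The limit $u_+$ does not depend on $\sigma$, and it lies in $H^1$ because $v$ is bounded in $H^1$. Since $\|u(t)-e^{it\Delta}u_+\|_{H^\sigma}=\|v(t)-u_+\|_{H^\sigma}$, the theorem is proved.
\end{proof}

\end{document}
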